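\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dv}{\nabla\cdot}

\begin{document}

\title{On the exact convergence rate and the optimal parameter of the\\ fixed-stress splitting for Biot's equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fixed-stress splitting scheme for the quasi-static, linear Biot model. For permeable media, the theoretical choice of its stabilization parameter has so far rested on upper bounds for the convergence rate. We determine the rate itself for every parameter. From it we obtain a necessary and sufficient condition for convergence and the unique optimal parameter. The coefficients may be heterogeneous, and inf-sup stability is not required. We also give the best possible bound in terms of the constants used by Storvik, Both, Kumar, Nordbotten and Radu. For Dirichlet boundary conditions on any Lipschitz domain we derive an explicit, asymptotically optimal parameter, in which the geometry enters only through the surface-to-volume ratio. For an incompressible fluid, the number of iterations then grows like $(\tau\kappa)^{-1/2}$, where $\tau$ is the time step and $\kappa$ the permeability; earlier estimates give $(\tau\kappa)^{-1}$. Examples show that the optimal parameter need not be monotone in the permeability, and that it can lie outside the interval in which it is usually sought.
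\end{abstract}

\section{Introduction}\label{sec:introduction}

Flow in deformable porous media occurs in subsurface engineering as well as in living tissue. Its basic description is the quasi-static, linear Biot model \cite{coussy}: find the displacement $\bm u$ and the pressure $p$ with
\begin{align}
-\dv\big(2\mu\varepsilon(\bm u)+\lambda(\dv\bm u)\bm I-\alpha p\bm I\big)&=\bm f,\label{eq:mechanics}\\
\partial_t\Big(\frac pM+\alpha\dv\bm u\Big)-\dv\big(\kappa(\nabla p-\rho_f\bm g)\big)&=S_f.\label{eq:flow}
\end{align}
Here $\varepsilon(\bm u)$ is the symmetric gradient. The coefficients are the Lam\'e parameters $\mu,\lambda$, the Biot--Willis coefficient $\alpha$, the Biot modulus $M$ and the permeability $\kappa$. The data are the gravity term $\rho_f\bm g$ and the sources $\bm f,S_f$.

The fixed-stress scheme \cite{settari,kim} solves each time step by alternating between flow and mechanics, with a term $L(p^i-p^{i-1})$ added to the flow equation. Its speed is governed by $L$. Physical reasoning suggests $L_{phys}=\alpha^2/K_{dr}$, where $K_{dr}=2\mu/d+\lambda$ in dimension $d$. Convergence for $L\ge L_{phys}/2$ was proved in \cite{mikelic}, and for heterogeneous media in \cite{both}. Experiments show that the fastest $L$ changes with the boundary conditions and with the flow parameters \cite{bothkocher}.

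Storvik, Both, Kumar, Nordbotten and Radu \cite{storvik} addressed this theoretically. Let $K_{dr}$ be any constant such that the elastic energy dominates $K_{dr}\|\dv\bm u\|^2$. For inf-sup stable discretizations, $\delta\in(0,2]$ and $L\ge\alpha^2/(\delta K_{dr})$, they proved that the \emph{squared} pressure error contracts by
\begin{equation}\label{eq:oldrate}
\mathrm{rate}(\delta)=\frac{L}{L+\frac2M+\frac{2\tau\kappa}{C_\Omega^2}+(2-\delta)\frac{\alpha^2}{\beta}}.
\end{equation}
Here $\tau$ is the time step, $C_\Omega$ is the Poincar\'e constant and $\beta$ comes from the inf-sup condition. The minimizer of \eqref{eq:oldrate} lies in $[L_{phys}/2,L_{phys}]$ and moves towards the left end as $\tau\kappa$ or $1/M$ grows.

Estimates of this type are available for multiple networks \cite{hong}. They remain the basis of recent work on large-scale solvers \cite{wang} and on adaptive tuning of $L$ \cite{stokke}. The scheme was identified as a preconditioned Richardson iteration in \cite{castelletto,white}. The closest result to ours is that of Storvik, Both, Nordbotten and Radu \cite{richardson}, who used this view to find the true optimum for \emph{impermeable} media and inf-sup stable elements. In that case the flow operator is a multiple of the identity. For $\kappa>0$ it does not in general commute with the Schur complement of the mechanics, and to our knowledge the true optimum has not been determined.

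In this paper we determine it. The main contributions are:
\begin{itemize}
\item the exact rate for all $L$, the exact convergence threshold and the unique optimal $L$, without inf-sup stability (Theorems~\ref{thm:rate} and~\ref{thm:opt}),
\item a bound in the constants of \eqref{eq:oldrate} which is strictly better, holds for all $L>0$ and cannot be improved (Corollary~\ref{cor:bound}),
\item for the Dirichlet problem treated in \cite{storvik}, explicit asymptotics of the optimal parameter and rate with sharp constants (Theorem~\ref{thm:asym}), and matching upper and lower bounds for finite elements, uniform in the mesh size and all material parameters (Theorem~\ref{thm:fem}), and
\item examples in which the optimal parameter is not monotone in $\kappa$ and lies below $L_{phys}/2$.
\end{itemize}

Sec.~\ref{sec:scheme} introduces the discretization and the splitting. Sec.~\ref{sec:analysis} contains the analysis, Sec.~\ref{sec:examples} the examples and Sec.~\ref{sec:conclusions} the conclusions.

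\section{The discretization and the splitting scheme}\label{sec:scheme}

Let $\Omega\subset\mathbb R^d$ be a bounded, connected Lipschitz domain. We write $\ip\cdot\cdot$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, and $\bar q$ for the mean value of $q$. Suprema and infima of quotients are taken over nonzero functions.

Let $\bm V_h\subset H^1(\Omega)^d$ and $Q_h\subset H^1(\Omega)$ be closed subspaces which incorporate the homogeneous essential boundary conditions. They may be infinite dimensional, so the spatially continuous problem is included. Set
\[
a(\bm u,\bm v)=\ip{2\mu\varepsilon(\bm u)}{\varepsilon(\bm v)}+\ip{\lambda\dv\bm u}{\dv\bm v},\qquad
c(p,q)=\ip{M^{-1}p}{q}+\tau\ip{\kappa\nabla p}{\nabla q}.
\]
We fix one backward Euler step and omit the time index. The coupled problem is to find $(\bm u_h,p_h)\in\bm V_h\times Q_h$ with
\begin{equation}\label{eq:coupled}
a(\bm u_h,\bm v)-\ip{\alpha p_h}{\dv\bm v}=\mathcal F_1(\bm v),\qquad
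c(p_h,q)+\ip{\alpha\dv\bm u_h}{q}=\mathcal F_2(q)
\end{equation}
for all $(\bm v,q)\in\bm V_h\times Q_h$. The bounded functionals $\mathcal F_1,\mathcal F_2$ collect the sources, the boundary data and the previous time level.

Given an initial guess $(\bm u_h^0,p_h^0)$, the \textbf{fixed-stress splitting scheme} computes for $i\ge1$ first $p_h^i$ and then $\bm u_h^i$ from
\begin{align}
c(p_h^i,q)+L\ip{p_h^i-p_h^{i-1}}{q}+\ip{\alpha\dv\bm u_h^{i-1}}{q}&=\mathcal F_2(q)&&\text{for all }q\in Q_h,\label{eq:fs1}\\
a(\bm u_h^i,\bm v)-\ip{\alpha p_h^i}{\dv\bm v}&=\mathcal F_1(\bm v)&&\text{for all }\bm v\in\bm V_h.\label{eq:fs2}
\end{align}
The errors are $e_p^i=p_h^i-p_h$ and $\bm e_u^i=\bm u_h^i-\bm u_h$.

\section{Convergence analysis and optimal stabilization}\label{sec:analysis}

We first eliminate the displacement. The rate is then expressed through two scalar functions.

\medskip\noindent
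\textbf{Assumption (A1).} The coefficients $\mu,\lambda,\alpha,M^{-1},\kappa$ are bounded, measurable and nonnegative; $\kappa$ may be a symmetric tensor. The form $a$ is coercive on $\bm V_h$. If $Q_h$ is infinite dimensional, then $\kappa$ is uniformly positive definite.

\medskip
For $q\in L^2(\Omega)$ let $\bm u(q)\in\bm V_h$ solve $a(\bm u(q),\bm v)=\ip{\alpha q}{\dv\bm v}$ for all $\bm v\in\bm V_h$. Define the symmetric, $L^2$-bounded form
\[
s(p,q)=a(\bm u(p),\bm u(q))=\ip{\alpha\dv\bm u(p)}{q}.
\]
We abbreviate $s(q)=s(q,q)$ and $c(q)=c(q,q)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ssup}
s(q)=\sup_{\bm v\in\bm V_h}\frac{\ip{\alpha q}{\dv\bm v}^2}{a(\bm v,\bm v)}.
\end{equation}
For $t\ge0$ let
\[
F(t)=\inf_{q\in Q_h}\frac{s(q)+t\,c(q)}{\|q\|^2},\qquad
G(t)=\sup_{q\in Q_h}\frac{s(q)-t\,c(q)}{\|q\|^2},
\]
and put $s_-=F(0)$, $s_+=G(0)$ and $c_0=\inf_{q\in Q_h}c(q)/\|q\|^2$. Both $F$ and $-G$ are finite infima of nondecreasing affine functions. They are therefore nondecreasing, concave and upper semicontinuous, and hence continuous on $[0,\infty)$.

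\medskip\noindent
\textbf{Assumption (A2).} $F(1)>0$ and $s_+>0$.

\begin{remark}
Eliminating $\bm u_h$ from \eqref{eq:coupled} leaves an equation with the form $s+c$. So (A2) only says that \eqref{eq:coupled} is well posed and that the coupling does not vanish identically. The values $M=\infty$ and $s_-=0$ are allowed, and so is $\kappa=0$ in finite dimensions.
\end{remark}

We call $L\ge0$ \emph{admissible} if $L+c_0>0$. Then \eqref{eq:fs1} is uniquely solvable, and $\|q\|_L^2=L\|q\|^2+c(q)$ defines a norm on $Q_h$ equivalent to the $H^1$-norm. The following reduction is known, see \cite{castelletto,richardson} and \cite[Sec.~3.3]{wang}.

\begin{lemma}\label{lem:T}
Assume (A1) and (A2), and let $L$ be admissible. Define $T_L:Q_h\to Q_h$ by
\begin{equation}\label{eq:T}
L\ip{T_Lp}{q}+c(T_Lp,q)=L\ip pq-s(p,q)\qquad\text{for all }q\in Q_h.
\end{equation}
Then $T_L$ is compact and self-adjoint on $(Q_h,\|\cdot\|_L)$. Moreover, $\bm e_u^i=\bm u(e_p^i)$ for $i\ge1$, and $e_p^i=T_Le_p^{i-1}$ for $i\ge2$. The last identity also holds for $i=1$ if the initial guess satisfies \eqref{eq:fs2}.
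\end{lemma}

\begin{proof}
The right-hand side of \eqref{eq:T} is symmetric and $L^2$-bounded, and $Q_h$ embeds compactly in $L^2(\Omega)$. This gives the first claim. Subtracting \eqref{eq:coupled} from \eqref{eq:fs2} gives $\bm e_u^i=\bm u(e_p^i)$. Subtracting \eqref{eq:coupled} from \eqref{eq:fs1} and inserting $\bm e_u^{i-1}=\bm u(e_p^{i-1})$ gives the recursion.
\end{proof}

The \emph{convergence rate} $\rho(L)$ is the spectral radius of $T_L$. It is attained by an eigenvector, so no smaller contraction factor is valid in any norm. Our main convergence result is the following.

\begin{theorem}\label{thm:rate}
Assume (A1) and (A2), and let $L$ be admissible.
\begin{enumerate}
\item[(i)] The convergence rate is
\begin{equation}\label{eq:exact}
\rho(L)=\min\big\{t\ge0:\ (1-t)L\le F(t)\ \text{ and }\ G(t)\le(1+t)L\big\},
\end{equation}
and the two inequalities hold precisely for $t\ge\rho(L)$. For $i\ge2$,
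\[
\|e_p^i\|_L\le\rho(L)\|e_p^{i-1}\|_L,\qquad a(\bm e_u^i,\bm e_u^i)\le s_+\|e_p^i\|^2.
\]
\item[(ii)] The scheme converges for every initial guess if and only if $L>G(1)/2$.
\item[(iii)] We have $\rho(L)\le\hat\rho(L)$, and $\|e_p^i\|\le\hat\rho(L)\|e_p^{i-1}\|$ for $i\ge2$, where
\[
\hat\rho(L)=\frac{\max\{L-s_-,\,s_+-L\}}{L+c_0}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Since $T_L$ is self-adjoint, $\rho(L)$ is its operator norm, and
\begin{equation}\label{eq:rayleigh}
\rho(L)=\sup_{q\in Q_h}\frac{\big|L\|q\|^2-s(q)\big|}{L\|q\|^2+c(q)}.
\end{equation}
Hence $\rho(L)\le t$ if and only if all $q\in Q_h$ satisfy
\[
(1-t)L\|q\|^2\le s(q)+t\,c(q)\qquad\text{and}\qquad s(q)-t\,c(q)\le(1+t)L\|q\|^2.
\]
This proves \eqref{eq:exact}. The error estimates in (i) follow from Lemma~\ref{lem:T} and $a(\bm e_u^i,\bm e_u^i)=s(e_p^i)$.

If $2L>G(1)$, both inequalities in \eqref{eq:exact} are strict at $t=1$. By continuity they hold for some $t<1$, and the scheme converges. If $2L\le G(1)$, then for every $t<1$
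\[
G(t)\ge G(1)+(1-t)c_0\ge(1+t)L+(1-t)(L+c_0)>(1+t)L.
\]
Thus $\rho(L)\ge1$, and $T_L$ has an eigenvector $q$ whose eigenvalue has modulus at least one. The initial error $(\bm u(q),q)$ does not decay. This proves (ii).

The quadratic form $L\|q\|^2-s(q)$ is bounded in modulus by $\max\{L-s_-,s_+-L\}\|q\|^2$. By polarization, the associated symmetric bilinear form has the same bound. Testing \eqref{eq:T} with $q=T_Lp$ therefore gives
\[
(L+c_0)\|T_Lp\|^2\le\max\{L-s_-,s_+-L\}\,\|p\|\,\|T_Lp\|.
\]
Applying this to the errors and to eigenvectors proves (iii).
\end{proof}

We compare this with \eqref{eq:oldrate}. Let the coefficients be constant scalars. The constants of \cite{storvik} are defined by the following properties:
\begin{itemize}
\item $a(\bm v,\bm v)\ge K_{dr}\|\dv\bm v\|^2$ on $\bm V_h$, and $\|q\|\le C_\Omega\|\nabla q\|$ on $Q_h$;
\item for each $p\in Q_h$ there is $\bm v\in\bm V_h$ with $\ip{\dv\bm v}{q}=\ip pq$ for all $q\in Q_h$ and $a(\bm v,\bm v)\le\beta\|p\|^2$.
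\end{itemize}
We put $C_\Omega=\infty$ or $\beta=\infty$ if no finite constant exists.

\begin{corollary}\label{cor:bound}
Assume (A1) and (A2), with constant scalar coefficients. For every $L>0$ and $i\ge2$,
\begin{equation}\label{eq:R}
\|e_p^i\|\le R(L)\|e_p^{i-1}\|,\qquad
R(L)=\frac{\max\big\{L-\frac{\alpha^2}{\beta},\ \frac{\alpha^2}{K_{dr}}-L\big\}}{L+\frac1M+\frac{\tau\kappa}{C_\Omega^2}}.
\end{equation}
The function $R$ is minimal at $L=\frac{\alpha^2}{2}\big(\frac1{K_{dr}}+\frac1\beta\big)$. If $\delta\in(0,2]$, $L\ge\alpha^2/(\delta K_{dr})$ and $\mathrm{rate}(\delta)<1$, then $R(L)^2<\mathrm{rate}(\delta)$.
\end{corollary}

\begin{proof}
By \eqref{eq:ssup}, $\alpha^2/\beta\le s_-\le s_+\le\alpha^2/K_{dr}$. Also $c_0\ge c_1:=1/M+\tau\kappa/C_\Omega^2$. So \eqref{eq:R} follows from Theorem~\ref{thm:rate}(iii). The first branch of $R$ is nondecreasing, the second is decreasing, and they meet at the stated point.

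Let $\nu=(2-\delta)\alpha^2/\beta$. Every $x\in[\alpha^2/\beta,\alpha^2/K_{dr}]$ satisfies $x\le\delta L$, so that
\[
(L-x)^2=L^2-x(2L-x)\le L(L-\nu).
\]
Since $(L-\nu)(L+2c_1+\nu)=(L+c_1)^2-(c_1+\nu)^2$, we obtain
\[
R(L)^2\le\frac{L(L-\nu)}{(L+c_1)^2}=\mathrm{rate}(\delta)\Big(1-\frac{(c_1+\nu)^2}{(L+c_1)^2}\Big).
\]
Finally, $\mathrm{rate}(\delta)<1$ implies $c_1+\nu>0$.
\end{proof}

\begin{remark}
Sec.~\ref{sec:sharp} shows that $R(L)$ is attained for every $L$. Thus \eqref{eq:R} is the best estimate in terms of these constants. Its minimizer does not contain $M$ or $\tau\kappa$. The dependence of the optimum on the flow parameters must therefore be read from the finer formula \eqref{eq:exact}.
\end{remark}

\subsection{Optimality}

\begin{theorem}\label{thm:opt}
Assume (A1) and (A2). The equation
\begin{equation}\label{eq:opt}
(1+t)F(t)=(1-t)G(t)
\end{equation}
has exactly one root $\rho_*\in[0,1)$. This root is the minimum of $\rho(L)$ over all admissible $L$, and the only minimizer is
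\begin{equation}\label{eq:Lopt}
L_*=\frac{F(\rho_*)}{1-\rho_*}=\frac{G(\rho_*)}{1+\rho_*}=\frac{F(\rho_*)+G(\rho_*)}{2}\in[s_-,s_+].
\end{equation}
Moreover, $L_*>0$, and $\rho$ is strictly decreasing for $L<L_*$ and strictly increasing for $L>L_*$.
\end{theorem}

\begin{proof}
Let $\varphi(t)=F(t)/(1-t)$ on $[0,1)$ and $\psi(t)=\max\{G(t),0\}/(1+t)$ on $[0,\infty)$. For $t\in(0,1)$ we have $F(t)\ge tF(1)>0$. So $\varphi$ increases strictly and continuously from $s_-$ to $\infty$. The function $\psi$ is continuous and nonincreasing, with $\psi(0)=s_+\ge s_-$. Hence the two graphs meet at exactly one point $(\rho_*,L_*)$, and $L_*\in[s_-,s_+]$.

We have $L_*>0$, because either $\rho_*>0$ or $L_*=s_+$. In particular $G(\rho_*)>0$. As \eqref{eq:opt} has no root in $[0,1)$ with $G(t)<0$, the number $\rho_*$ is its only root there, and \eqref{eq:Lopt} holds.

By Theorem~\ref{thm:rate}(i), for $t<1$,
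\[
\rho(L)\le t\quad\Longleftrightarrow\quad\psi(t)\le L\le\varphi(t).
\]
This interval is empty for $t<\rho_*$ and equals $\{L_*\}$ for $t=\rho_*$. This proves optimality and uniqueness.

For $L>L_*$ the equivalence gives $\rho(L)=\varphi^{-1}(L)$, which is strictly increasing. For $L<L_*$ we have $\rho(L)>\rho_*$, so the first inequality in \eqref{eq:exact} is strict at $t=\rho(L)$. By minimality the second is an equality, that is, $\psi(\rho(L))=L$. Since $\psi$ is nonincreasing, $\rho$ is strictly decreasing there.
\end{proof}

In finite dimensions, $F(t)$ and $G(t)$ are extreme eigenvalues of symmetric pencils, and \eqref{eq:opt} can be solved by bisection. For $\kappa=0$ and constant $M$, \eqref{eq:Lopt} reduces to the midpoint $(s_-+s_+)/2$ found in \cite{richardson}.

To isolate the flow parameters, let $M$ and $\kappa$ be constant scalars. For $r\ge0$ define
\[
f(r)=\inf_{q\in Q_h}\frac{s(q)+r\|\nabla q\|^2}{\|q\|^2},\qquad
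g(r)=\sup_{q\in Q_h}\frac{s(q)-r\|\nabla q\|^2}{\|q\|^2}.
\]
These functions are continuous for the same reason as $F$ and $G$. They do not depend on $M$, $\tau$ or $\kappa$, and
\begin{equation}\label{eq:Ff}
F(t)=f(t\tau\kappa)+t/M,\qquad G(t)=g(t\tau\kappa)-t/M.
\end{equation}

\begin{corollary}\label{cor:flow}
Assume (A1) and (A2), with constant scalars $M$ and $\kappa$. With $r_*=\rho_*\tau\kappa$,
\begin{equation}\label{eq:curve}
L_*=\frac{f(r_*)+g(r_*)}2,\qquad\rho_*=\frac{g(r_*)-f(r_*)}{g(r_*)+f(r_*)+2/M}.
\end{equation}
The extreme situations are as follows.
\begin{enumerate}
\item[1)] If $\tau\kappa\to0$, or if $M\to0$ with $\tau\kappa$ bounded, then $L_*\to(s_-+s_+)/2$.
\item[2)] If $C_\Omega<\infty$, then $f=g$ at exactly one point $r_\infty$, and $L_*\to L_\infty:=f(r_\infty)$ as $\tau\kappa\to\infty$ with $M$ fixed.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:Lopt} and \eqref{eq:Ff},
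\[
(1-\rho_*)L_*=f(r_*)+\rho_*/M,\qquad(1+\rho_*)L_*=g(r_*)-\rho_*/M.
\]
Adding and subtracting gives \eqref{eq:curve}. Theorem~\ref{thm:rate}(iii) at $L=s_+/2$ shows that $\rho_*\le s_+/(s_++2c_0)$. In case 1) this gives $r_*\to0$.

In case 2), $f(0)\le g(0)$, and $f-g$ increases with difference quotients at least $2/C_\Omega^2$. So $r_\infty$ exists and is unique. Since $c_0\to\infty$, we have $\rho_*\to0$, and $g(r_*)-f(r_*)=2\rho_*(L_*+1/M)\to0$. Therefore $r_*\to r_\infty$.
\end{proof}

For permeable media the optimum has a limit under mesh refinement. The limit is the same for all conforming elements, whether inf-sup stable or not.

\begin{corollary}\label{cor:mesh}
Let $\bm V\times Q$ satisfy (A1) and (A2) with $\kappa$ uniformly positive definite, and let $(L_*,\rho_*)$ be its optimal pair. Let $\bm V_h\times Q_h$ be closed subspaces such that the $H^1$-distance of each element of $\bm V\times Q$ to them tends to zero as $h\to0$. Then their optimal pairs $(L_{*,h},\rho_{*,h})$ converge to $(L_*,\rho_*)$.
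\end{corollary}

\begin{proof}
In this proof an index $h$ marks quantities of the subspaces. The field $\bm u_h(q)$ is the $a$-orthogonal projection of $\bm u(q)$. These projections converge strongly to the identity, and $q\mapsto\bm u(q)$ is compact from $Q$ to $\bm V$. Hence there are numbers $\epsilon_h\to0$ with
\[
0\le s(q)-s_h(q)\le\epsilon_h\big(\|q\|^2+c(q)\big)\qquad\text{for all }q\in Q.
\]
For $t>0$ and small $h$ this gives $F_h(t)\ge F(t-\epsilon_h)-\epsilon_h$ and $G_h(t)\le G(t)$. Approximating a fixed $q\in Q$ from $Q_h$ gives $\limsup F_h(t)\le F(t)$ and $\liminf G_h(t)\ge G(t)$. So (A2) holds for small $h$, and $\varphi_h\to\varphi$, $\psi_h\to\psi$ pointwise on $(0,1)$.

If $0<t<\rho_*$, then eventually $\varphi_h(t)<\psi_h(t)$, so $\rho_{*,h}>t$. If $\rho_*<t<1$, then eventually $\rho_{*,h}<t$, and thus $\psi_h(t)\le L_{*,h}\le\varphi_h(t)$. Let $h\to0$ and then $t\to\rho_*$.
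\end{proof}

\subsection{An explicit parameter for the Dirichlet problem}\label{sec:dirichlet}

From now on all coefficients are constant scalars, with $\mu,\alpha>0$ and $M\in(0,\infty]$. We write
\[
L_c=\frac{\alpha^2}{2\mu+\lambda},\qquad
\ell=\sqrt{\frac{\tau\kappa}{L_c}},\qquad
\rho_0=\frac{L_c}{L_c+2/M},\qquad
\gamma=\frac{|\partial\Omega|}{|\Omega|}.
\]
The value $L_c$ is the parameter for confined, uniaxial compression \cite{kim,bothkocher}, and $\ell$ is the consolidation length of one time step. In this subsection and the next, both unknowns satisfy Dirichlet conditions on all of $\partial\Omega$, as in \cite{storvik}.

We use two known facts about Lipschitz domains. The first is the Ne\v cas inequality \cite[Ch.~I]{girault},
\begin{equation}\label{eq:necas}
\|q-\bar q\|\le C_N\sup_{\bm v\in H_0^1(\Omega)^d}\frac{\ip q{\dv\bm v}}{\|\nabla\bm v\|}\qquad\text{for all }q\in L^2(\Omega).
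\end{equation}
The second is that the one-sided Minkowski content equals the surface area \cite{ambrosio}:
\begin{equation}\label{eq:minkowski}
|\Omega_t|=|\partial\Omega|\,t+o(t)\quad\text{as }t\to0,\qquad\Omega_t=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<t\}.
\end{equation}

\begin{lemma}\label{lem:clamped}
If $\bm V_h\subset H_0^1(\Omega)^d$, then for all $q\in L^2(\Omega)$
\begin{equation}\label{eq:clamped}
L_c\sup_{\bm v\in\bm V_h}\frac{\ip q{\dv\bm v}^2}{\|\nabla\bm v\|^2}\le s(q)\le L_c\|q-\bar q\|^2.
\end{equation}
If $\bm V_h=H_0^1(\Omega)^d$, then $s(\Delta\phi)=L_c\|\Delta\phi\|^2$ for all $\phi\in C_c^\infty(\Omega)$.
\end{lemma}

\begin{proof}
For $\bm v\in H_0^1(\Omega)^d$, integration by parts gives the classical identity $\ip{\nabla\bm v}{\nabla\bm v^\top}=\|\dv\bm v\|^2$. Hence $\|\dv\bm v\|\le\|\nabla\bm v\|$ and $a(\bm v,\bm v)=\mu\|\nabla\bm v\|^2+(\mu+\lambda)\|\dv\bm v\|^2$. It follows that
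\[
(2\mu+\lambda)\|\dv\bm v\|^2\le a(\bm v,\bm v)\le(2\mu+\lambda)\|\nabla\bm v\|^2.
\]
Insert this in \eqref{eq:ssup} and use that $\dv\bm v$ has mean zero. For the last claim take $\bm v=\nabla\phi$, for which $\|\nabla\bm v\|=\|\Delta\phi\|$.
\end{proof}

So the mechanics does not see constant pressures, a fact familiar from preconditioning \cite{lee}. A pressure in $H_0^1(\Omega)$ can be constant outside a boundary layer. The next lemma computes the cost of that layer.

\begin{lemma}\label{lem:layer}
Let $\bm V_h=H_0^1(\Omega)^d$, $Q_h=H_0^1(\Omega)$ and $r=L_cw^2$ with $w>0$. There is $\Lambda=\Lambda(\Omega)$ such that
\[
L_c(1-\Lambda w^2)\le g(r)\le L_c,\qquad\text{and}\qquad f(r)=L_c\big(\gamma w+o(w)\big)\quad\text{as }w\to0.
\]
The remainder is uniform in $\mu,\lambda,\alpha$. In particular $s_-=0$ and $s_+=L_c$.
\end{lemma}

\begin{proof}
Fix $0\ne\phi\in C_c^\infty(\Omega)$, and set $q_0=\Delta\phi$ and $\Lambda=\|\nabla q_0\|^2/\|q_0\|^2$. The bounds on $g$ follow from Lemma~\ref{lem:clamped}.

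Let $E(q)=s(q)/L_c+w^2\|\nabla q\|^2$, so that $f(r)=L_c\inf E(q)/\|q\|^2$. Let $\eta=\exp(-\operatorname{dist}(\cdot,\partial\Omega)/w)$. Then $1-\eta\in H_0^1(\Omega)$ and $|\nabla\eta|=\eta/w$ almost everywhere. By \eqref{eq:minkowski} and dominated convergence,
\begin{equation}\label{eq:eta}
\|\eta\|^2=\int_0^\infty2e^{-2t}|\Omega_{wt}|\,dt=\frac w2|\partial\Omega|\,(1+o(1)).
\end{equation}

\emph{Upper bound.} For $q=1-\eta$ we have $\|q-\bar q\|\le\|\eta\|$, and so $E(q)\le2\|\eta\|^2$ by \eqref{eq:clamped}. Since $\|q\|^2\to|\Omega|$, we get $f(r)\le L_c(\gamma w+o(w))$.

\emph{Lower bound.} By the upper bound it suffices to consider $q\in H_0^1(\Omega)$ with $\|q\|=1$, $\bar q\ge0$ and $E:=E(q)\le2\gamma w$. Let $z=\bar q-q$. By \eqref{eq:necas} and \eqref{eq:clamped}, $\|z\|^2\le C_N^2E$. Therefore $\bar q^2|\Omega|=1-\|z\|^2=1+O(w)$.

Let $\bm n$ be the outer normal. Fix $\bm b\in C^1(\mathbb R^d)^d$ with $|\bm b|\le1$ and $\int_{\partial\Omega}\bm b\cdot\bm n\ge0$, and put $\bm v=(1-\eta)\bm b\in H_0^1(\Omega)^d$. The field $z\eta\bm b=z(\bm b-\bm v)$ has trace $\bar q\bm b$. Since $\ip{\bar q}{\dv\bm v}=0$, the divergence theorem gives
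\[
\bar q\int_{\partial\Omega}\bm b\cdot\bm n=\ip z{\dv\bm b}+\ip q{\dv\bm v}-\ip{\eta\bm b}{\nabla q}.
\]
We estimate the middle term by \eqref{eq:clamped} and $\|\nabla\bm v\|\le\|\eta\|/w+\|\nabla\bm b\|$. With $C_b=C_N\|\dv\bm b\|+\|\nabla\bm b\|$ we obtain
\[
\bar q\int_{\partial\Omega}\bm b\cdot\bm n
\le\frac{\|\eta\|}{w}\Big(\sqrt{s(q)/L_c}+w\|\nabla q\|\Big)+C_b\sqrt E
\le\Big(\frac{\sqrt2\,\|\eta\|}{w}+C_b\Big)\sqrt E.
\]
By \eqref{eq:eta}, the last bracket equals $\sqrt{|\partial\Omega|/w}\,(1+o(1))$. Hence
\[
\frac{f(r)}{L_cw}\ge\frac{\big(\int_{\partial\Omega}\bm b\cdot\bm n\big)^2}{|\Omega|\,|\partial\Omega|}\,(1+o(1)),
\]
where the remainder depends only on $\Omega$, $\bm b$ and $w$. The normal $\bm n$ is a limit in $L^1(\partial\Omega)^d$ of such fields $\bm b$. So the integral can be taken arbitrarily close to $|\partial\Omega|$, and the lower bound follows.
\end{proof}

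\begin{theorem}\label{thm:asym}
Let $\bm V_h=H_0^1(\Omega)^d$, $Q_h=H_0^1(\Omega)$, $\kappa>0$ and $\xi=\gamma\ell\sqrt{\rho_0}$. As $\xi\to0$, uniformly in $\tau$ and all material parameters,
\begin{equation}\label{eq:asym}
L_*=\frac{L_c}2\big(1+\xi+o(\xi)\big),\qquad
\rho_*=\rho_0\big(1-(1+\rho_0)\xi+o(\xi)\big).
\end{equation}
The explicit parameter
\begin{equation}\label{eq:Lsharp}
L^\sharp=\frac{L_c}{2}(1+\xi)=\frac{\alpha^2}{2(2\mu+\lambda)}\left(1+\frac{|\partial\Omega|}{|\Omega|}\sqrt{\frac{\tau\kappa}{\frac{\alpha^2}{2\mu+\lambda}+\frac2M}}\right)
\end{equation}
gives a rate $\rho(L^\sharp)$ with the same expansion as $\rho_*$. In contrast, $\rho(L_c/2)=\rho_0(1+O(\xi^2))$.
\end{theorem}

\begin{proof}
Inserting $q_0$ in \eqref{eq:rayleigh}, and using Theorem~\ref{thm:rate}(iii), we find
\[
\frac{\rho_0}{1+2\Lambda\rho_0\ell^2}\le\rho(L_c/2)\le\rho_0.
\]
This proves the last claim, and it shows that $\rho_*\le\rho_0$.

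Consequently $r_*=L_cw^2$ with $w=\ell\sqrt{\rho_*}\le\xi/\gamma$. By Lemma~\ref{lem:layer}, $g(r_*)=L_c(1+O(\xi^2))$ and $y:=f(r_*)/L_c=O(\xi)$. Then \eqref{eq:curve} reads
\[
L_*=\frac{L_c}2\big(1+y+O(\xi^2)\big),\qquad
\rho_*=\rho_0\,\frac{1-y+O(\xi^2)}{1+\rho_0y+O(\xi^2)}.
\]
In particular $\rho_*=\rho_0(1+O(\xi))$, so $\gamma w=\xi(1+O(\xi))$. Lemma~\ref{lem:layer} now gives $y=\xi+o(\xi)$, and \eqref{eq:asym} follows.

To treat $L^\sharp$, fix $\epsilon\in(0,1)$ and let $t=\rho_0(1-(1+\rho_0-\epsilon)\xi)$. Then $f(t\tau\kappa)=L_c(\xi+o(\xi))$. Since $L^\sharp+1/M=\frac{L_c}{2\rho_0}(1+\rho_0\xi)$, we have for small $\xi$
\begin{align*}
L^\sharp-t(L^\sharp+1/M)&=L_c\big((1-\epsilon/2)\xi+O(\xi^2)\big)\le f(t\tau\kappa),\\
L^\sharp+t(L^\sharp+1/M)&=L_c\big(1+\epsilon\xi/2+O(\xi^2)\big)\ge g(t\tau\kappa).
\end{align*}
By \eqref{eq:Ff} these are the two conditions in \eqref{eq:exact}. So $\rho_*\le\rho(L^\sharp)\le t$, and $\epsilon$ was arbitrary.
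\end{proof}

\begin{remark}[Incompressible fluids]
Let $M=\infty$ and $\ell\to0$. The number of iterations per unit reduction of the logarithmic error is $1/|\log\rho(L)|$. For $L_*$ and $L^\sharp$ it is asymptotic to $1/(2\gamma\ell)$. For $L_c/2$ it is at least of order $\ell^{-2}$. The best constants for this problem are $K_{dr}=2\mu+\lambda$ and $\beta=\infty$, and with them both \eqref{eq:oldrate} and \eqref{eq:R} are minimized at $L_c/2$. The small correction in \eqref{eq:Lsharp} thus reduces the number of iterations to the order of its square root.
\end{remark}

\subsection{Dependence on the mesh size}

Let $\Omega$ be a Lipschitz polytope, scaled to diameter one, with a shape-regular, quasi-uniform family of simplicial meshes of size $h$. Let $\bm V_h\subset H_0^1(\Omega)^d$ and $Q_h\subset H_0^1(\Omega)$ be Lagrange spaces of any fixed degrees at least one. We call the pair \emph{Stokes stable} if \eqref{eq:necas} holds for $q\in Q_h$, with the supremum over $\bm V_h$ and a constant independent of $h$.

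\begin{theorem}\label{thm:fem}
Assume (A2), and assume that $h\le\ell$ or that the pair is Stokes stable. Then
\[
C^{-1}\omega\le1-\rho(L_c)\le1-\rho_*\le C\omega,\qquad
\omega=\min\Big\{1,\ \frac1{ML_c}+\ell+h\Big\}.
\]
The constant $C$ depends only on $\Omega$, the mesh regularity, the degrees and, if it is used, the stability constant.
\end{theorem}

\begin{proof}
Let $w=\max\{\ell,h\}$ and $E(q)=s(q)/L_c+\ell^2\|\nabla q\|^2$. Then
\[
F(1)=\frac1M+L_c\inf_{q\in Q_h}\frac{E(q)}{\|q\|^2}.
\]

\emph{Lower bound.} We first show that
\begin{equation}\label{eq:weakinfsup}
\|q-\bar q\|^2+w^2\|\nabla q\|^2\le CE(q)\qquad\text{for all }q\in Q_h.
\end{equation}
For $h\le\ell$ we use Verf\"urth's argument \cite{verfurth}. Each $\bm v\in H_0^1(\Omega)^d$ has an interpolant $\bm v_h\in\bm V_h$ with $\|\nabla\bm v_h\|+h^{-1}\|\bm v-\bm v_h\|\le C\|\nabla\bm v\|$, see \cite{scott}. By \eqref{eq:clamped},
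\[
\ip q{\dv\bm v}=\ip q{\dv\bm v_h}-\ip{\nabla q}{\bm v-\bm v_h}\le C\big(\sqrt{s(q)/L_c}+h\|\nabla q\|\big)\|\nabla\bm v\|.
\]
Now \eqref{eq:necas} gives \eqref{eq:weakinfsup}. For $\ell<h$, stability and \eqref{eq:clamped} give $\|q-\bar q\|^2\le Cs(q)/L_c$. The inverse inequality $h\|\nabla q\|\le C\|q-\bar q\|$ then gives \eqref{eq:weakinfsup}.

Apply the trace inequality $\|z\|^2_{L^2(\partial\Omega)}\le C\|z\|\,\|z\|_{H^1(\Omega)}$ to $z=\bar q-q$, whose trace is $\bar q$. With $\hat w=\min\{w,1\}$, Young's inequality and \eqref{eq:weakinfsup} yield
\[
\hat w\|q\|^2=\hat w\big(\|z\|^2+|\Omega|\bar q^2\big)\le C\big(\|z\|^2+\hat w^2\|\nabla q\|^2\big)\le CE(q).
\]
Thus $F(1)\ge C^{-1}L_c\,\omega$. For $\|q\|=1$ we have $0\le s(q)\le L_c$, and therefore
\[
1-\frac{|L_c-s(q)|}{L_c+c(q)}=\frac{s(q)+c(q)}{L_c+c(q)}\ge\frac{s(q)+c(q)}{L_c+s(q)+c(q)}\ge\frac{F(1)}{L_c+F(1)}.
\]
By \eqref{eq:rayleigh}, $1-\rho(L_c)\ge C^{-1}\omega$.

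\emph{Upper bound.} Since $1-\rho_*\le1$, we may assume that $w$ is smaller than a fixed constant. Let $q\in Q_h$ be the piecewise linear interpolant of $\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/w\}$. Then $0\le q\le1$, $|\nabla q|\le C/w$, and $q=1$ outside $\Omega_{2w}$. So $\|q\|^2\ge|\Omega|/2$, and by \eqref{eq:clamped}
\[
E(q)\le\|1-q\|^2+\ell^2\|\nabla q\|^2\le Cw.
\]
Hence $F(1)\le1/M+CL_cw$.

Next, let $\phi$ be as in the proof of Lemma~\ref{lem:layer}, and insert the interpolants of $\Delta\phi$ and $\nabla\phi$ in the lower bound of \eqref{eq:clamped}. They converge in $H^1$ as $h\to0$, so $g(\tau\kappa)\ge L_c/2$ for small $w$. By \eqref{eq:curve}, $L_*\ge g(r_*)/2\ge g(\tau\kappa)/2\ge L_c/4$. Finally, \eqref{eq:Lopt} gives $1-\rho_*=F(\rho_*)/L_*\le4F(1)/L_c$, which completes the proof.
\end{proof}

\begin{remark}[The role of inf-sup stability]
The test function in the upper bound, with $w=h$, shows that $s_-\le CL_ch$. So for Dirichlet conditions $\beta$ grows at least like $1/h$, even for Taylor--Hood elements. The estimates \eqref{eq:oldrate} and \eqref{eq:R} can therefore only give a gap $1-\rho$ of order $1/(ML_c)+\ell^2+h$. Theorem~\ref{thm:fem} replaces $\ell^2$ by $\ell$ and shows that no choice of $L$ gives a better order.

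It also shows that unstable pairs such as P1--P1 can be slower in order only when $\ell<h$. For the unit square test of \cite{storvik}, with $h=1/8$, this means $\kappa<1.4\cdot10^{-12}$. The irregular behaviour of P1--P1 is reported there for $\kappa\le10^{-13}$.
\end{remark}

\section{Analytical examples}\label{sec:examples}

We consider five test cases. The first shows that Corollary~\ref{cor:bound} is sharp. The others are spatially continuous, with $\kappa>0$. By Corollary~\ref{cor:mesh}, their optimal parameters and rates are the limits of the discrete ones.

\subsection{Sharpness of the explicit bound}\label{sec:sharp}

Let $\Omega=(0,1)$, with $u(0)=0$, no traction at $x=1$, and $p=0$ at both ends. Then $K_{dr}=2\mu+\lambda$ and $C_\Omega=1/\pi$; other values of $C_\Omega$ are obtained by scaling. Given $\beta\in[K_{dr},\infty]$, choose $\vartheta$ with $\cos^2\vartheta=K_{dr}/\beta$. With $q_k=\sqrt2\sin(k\pi x)$ and $\{j,k\}=\{1,2\}$, let
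\[
Q_h=\operatorname{span}\{q_1,q_2\},\qquad W=\operatorname{span}\{q_j,\ q_k\cos\vartheta+q_3\sin\vartheta\},
\]
and $V_h=\{v:v(0)=0,\ v'\in W\}$.

This pair has the constant $\beta$. We have $s(q)=L_c\|\Pi_Wq\|^2$, where $\Pi_W$ is the $L^2$-projection. Both $s$ and $c$ are diagonal in the basis $q_1,q_2$, with $s(q_j)=\alpha^2/K_{dr}$ and $s(q_k)=\alpha^2/\beta$. Hence
\[
T_Lq_1=\frac{L-s(q_1)}{L+1/M+\tau\kappa/C_\Omega^2}\,q_1.
\]
For every $L>0$, one of the two choices of $(j,k)$ therefore gives $\rho(L)=R(L)$.

\subsection{The unit interval}

For the Dirichlet problem on $(0,1)$ the optimum can be written down for all parameters. For $k>2\pi$ let
\[
\chi=\frac2k\tanh\frac k2,\qquad\zeta=\frac{4\pi^2(1-\chi)}{k^2}.
\]
We claim that
\begin{equation}\label{eq:1d}
L_*=\frac{L_c}2(1+\chi-\zeta),\qquad
\rho_*=\frac{1-\chi-\zeta}{1+\chi-\zeta+2/(ML_c)},\qquad
\ell^2=\frac{1-\chi}{k^2\rho_*}
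\end{equation}
parametrizes the optimum for all $\ell>0$.

Here both sides of \eqref{eq:clamped} agree, so $s(q)=L_c\|q-\bar q\|^2$. Put $r=L_c(1-\chi)/k^2$, so that $4\pi^2r<L_c$. Wirtinger's inequality $\|q'\|\ge2\pi\|q-\bar q\|$ holds on $H_0^1(0,1)$, with equality for $\sin2\pi x$. It gives $g(r)=L_c-4\pi^2r=L_c(1-\zeta)$.

The function $q=1-\cosh(k(x-\frac12))/\cosh(k/2)$ vanishes at both ends, has mean $1-\chi$, and solves
\[
-rq''+L_c(q-\bar q)=L_c\chi\,q.
\]
The operator on the left is a rank-one perturbation of an operator bounded below by $L_c$. It has at most one eigenvalue below $L_c$, so $f(r)=L_c\chi$.

By \eqref{eq:Ff}, the values in \eqref{eq:1d} thus satisfy \eqref{eq:opt} and \eqref{eq:Lopt} with $\tau\kappa=r/\rho_*$. They are optimal by Theorem~\ref{thm:opt}. Since $\ell\to\infty$ as $k\to2\pi$ and $\ell\to0$ as $k\to\infty$, every $\ell>0$ occurs.

The ratio $L_*/L_c$ tends to $1/2$ as $\ell\to0$. It is about $0.513$ at $k=40$, and it tends to $\tanh(\pi)/\pi\approx0.317$ as $\ell\to\infty$.

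\subsection{The unit disc}

The same behaviour occurs for the Dirichlet problem on the unit disc, for all Lam\'e parameters. Let $j_{1,1}\approx3.83$ be the first positive zero of the Bessel function $J_1$. Split $q\in H_0^1(\Omega)$ into its angular average and the remainder. These parts are orthogonal in $L^2$ and in the Dirichlet form.

The lowest Dirichlet eigenvalue on functions with zero angular average is $j_{1,1}^2$. The lowest nonzero radial Neumann eigenvalue is also $j_{1,1}^2$. As $j_{1,1}^2>14$, we get $\|\nabla q\|^2\ge14\|q-\bar q\|^2$. Together with \eqref{eq:clamped}, this inequality and the test function $1-|x|^2$ give
\[
g(r)\le\max\{L_c-14r,0\},\qquad f(r)\le L_c/4+6r.
\]
Since $f(0)<g(0)$, we have $r_\infty>0$ and $L_\infty=f(r_\infty)=g(r_\infty)>0$. Eliminating $r_\infty$ from the two bounds yields
\[
L_\infty\le0.475\,L_c<L_c/2\le L_{phys}/2.
\]
The last inequality holds for every valid constant $K_{dr}$, because $\alpha^2/K_{dr}\ge s_+=L_c$.

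By Theorem~\ref{thm:asym}, $L_*$ tends to $L_c/2$ from above as $\kappa\to0$. By Corollary~\ref{cor:flow}, it lies below $0.48\,L_c$ for large $\kappa$. So the true optimum is not monotone in $\kappa$, and it leaves the interval $[L_{phys}/2,L_{phys}]$. Apply Corollary~\ref{cor:mesh} at three fixed permeabilities. It shows that both effects persist for all sufficiently fine conforming discretizations, including inf-sup stable ones.

\subsection{A clamped and sealed body}

Let $\bm V_h=H_0^1(\Omega)^d$, $Q_h=H^1(\Omega)$ and $M<\infty$. Constant pressures show that $f\equiv0$. They are eigenvectors of $T_L$ with eigenvalue $L/(L+1/M)$. Hence $\rho(L)\ge\rho_0$ for every $L\ge L_c/2$ and every $\kappa$.

Let $\nu_1$ be the lowest nonzero Neumann eigenvalue of $-\Delta$. By \eqref{eq:clamped}, $g(r)\le\max\{L_c-\nu_1r,0\}$. Since $g(r_*)=2L_*>0$, we have $r_*<L_c/\nu_1$. With \eqref{eq:curve} this gives
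\[
\rho_*<\frac1{\nu_1\ell^2},\qquad L_*=\frac{\rho_*}{M(1-\rho_*)}.
\]
So $L_*\to0$ and $\rho_*\to0$ as $\kappa\to\infty$. Restricting $L$ to $[L_{phys}/2,L_{phys}]$ then increases $1/|\log\rho|$ by an unbounded factor.

\subsection{A traction-free body}

Let $\bm V_h$ be a closed complement of the rigid motions in $H^1(\Omega)^d$, let $Q_h\supset H_0^1(\Omega)$, and let $L_{phys}=\alpha^2/(2\mu/d+\lambda)$. The supremum in \eqref{eq:ssup} may be taken over all non-rigid fields. By density, $s_\pm$ may be computed over $L^2(\Omega)$.

The bound $s_+\le L_{phys}$ is attained by $q=1$ and $\bm v=x$. Next, extend $q\in L^2(\Omega)$ by zero and let $\bm v$ be the gradient of its Newtonian potential, normalized by $\dv\bm v=q$. Then $\|\nabla\bm v\|\le\|q\|$, so $s(q)\ge L_c\|q\|^2$. Equality holds for $q=\Delta\phi$ with $\phi\in C_c^\infty(\Omega)$, because $\bm u(q)=\alpha\nabla\phi/(2\mu+\lambda)$ up to a rigid motion. Hence $s_-=L_c$ and $s_+=L_{phys}$.

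By Corollary~\ref{cor:flow}, $L_*\to(L_c+L_{phys})/2$ as $\tau\kappa\to0$. By Theorem~\ref{thm:rate}(iii), this limit value has a rate of at most
\[
\frac{(d-1)\mu}{(d+1)\mu+d\lambda}
\]
on every domain and for all flow parameters.

\section{Conclusions}\label{sec:conclusions}

We have determined the convergence rate of the fixed-stress splitting for every constant stabilization parameter, together with the convergence threshold and the unique optimum. These results hold for heterogeneous media and any conforming two-field discretization. In general the optimum is given by the scalar equation \eqref{eq:opt}, whose evaluation requires two extreme eigenvalues.

For homogeneous media with Dirichlet boundary conditions, the explicit parameter \eqref{eq:Lsharp} is asymptotically optimal for the spatially continuous problem. For finite elements that are Stokes stable or resolve the consolidation length, the optimal gap $1-\rho_*$ has the exact order $\min\{1,1/(ML_c)+\ell+h\}$. The examples show that $[L_{phys}/2,L_{phys}]$, which contains the minimizer of the earlier bound, need not contain the fastest parameter.

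\end{document}
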